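\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On the factors of a free convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a probability measure with bounded Cauchy transform is a nontrivial free convolution if and only if it has a semicircular factor. When free Poisson factors are also allowed, the criterion applies to every measure whose Cauchy transform omits an interval on the gaps of the support, and this hypothesis is optimal. The proof continues the subordination functions past the real axis.
\end{abstract}

\maketitle

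\section{Introduction}

A probability measure $\nu$ on $\R$ is a \emph{factor} of $\mu$ if $\mu=\nu\boxplus\nu'$ for some probability measure $\nu'$, where $\boxplus$ is free additive convolution \cite{BV93}. The measure $\mu$ is \emph{freely decomposable} if this is possible with neither $\nu$ nor $\nu'$ a point mass, and \emph{freely indecomposable} otherwise. Analogues of Khintchine's factorization theorem were found by Chistyakov and G\"otze \cite{CG} and by Williams \cite{Wil}. Belinschi \cite{Bel08} showed that a decomposable measure has no singular continuous part, and that it has a nonzero absolutely continuous part with locally analytic density. Bercovici and Wang \cite{BW} proved that $\mu$ is indecomposable if it has atoms $\alpha<\beta$ with $\mu((\alpha,\beta))=0$. These results give necessary conditions for decomposability.

Here we obtain a condition that is also sufficient. Let $G_\mu$ be the Cauchy transform of $\mu$. Our main result (Theorem \ref{main}) states that, if $G_\mu(\R\setminus\supp\mu)$ is not dense in $\R$, then $\mu$ is decomposable exactly when it has a semicircular or a free Poisson factor. If that set is dense, $\mu$ has no nontrivial infinitely divisible factor. No moment or regularity assumptions are made. In particular, $\mu_1\boxplus\mu_2$ has a semicircular factor whenever $\mu_1(\{x\})+\mu_2(\{y\})<1$ for all $x,y$. Belinschi \cite{Bel14} proved, under an extra hypothesis at infinity, that such a convolution has a bounded continuous density, and particular examples of unexpected semicircular factors appear in \cite{HMSU}.

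We also strengthen the theorem of \cite{BW} directly. The two atoms can be replaced by the divergence of $\int|x-\alpha|^{-1}d\mu(x)$ and $\int|x-\beta|^{-1}d\mu(x)$, apart from an explicit family of exceptions that have no atom at $\alpha$ or $\beta$ (Theorem \ref{gap}). A single endpoint suffices if the density behaves there like $|x-\alpha|^p$ with $|p|<1/2$ (Theorem \ref{edge}). This proves, in a stronger form, the conjecture of Hasebe \cite{Has} (see also \cite{Yu}) that a beta distribution with a parameter in $(1/2,3/2)$ is not freely infinitely divisible. It also leads to the complete list of decomposable beta distributions. When $G_\mu(\R\setminus\supp\mu)$ is dense and the support is disconnected, we do not have a criterion as simple as Theorem \ref{main}; the last section shows that factorizations are then rigid. Multiplicative convolutions are not considered.

\section{Additive Free Convolution}

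For a probability measure $\mu$ on $\R$, put
\[
G_\mu(z)=\int_\R\frac{d\mu(x)}{z-x},\qquad F_\mu(z)=\frac1{G_\mu(z)},\qquad z\notin\supp\mu.
\]
We use the following facts from \cite{BV93}. For an analytic self-map $F$ of the upper half-plane $\C^+$, the quotient $F(z)/z$ has a nontangential limit at infinity, and this limit is $1$ precisely when $F=F_\mu$ for some $\mu$. The function $\varphi_\mu(w)=F_\mu^{-1}(w)-w$ is defined, and is $o(w)$, in a domain $\{x+iy:y>|x|+y_0\}$. It determines $\mu$, and $\varphi_{\mu_1\boxplus\mu_2}=\varphi_{\mu_1}+\varphi_{\mu_2}$. A measure $\nu$ is freely infinitely divisible if and only if
\begin{equation}\label{LK}
\varphi_\nu(w)=b+\int_\R\frac{1+xw}{w-x}\,\frac{d\tau(x)}{1+x^2}
\end{equation}
for some $b\in\R$ and some positive measure $\tau$ that integrates $1/(1+x^2)$.

If $\mu=\mu_1\boxplus\mu_2$, the subordination theorem \cite{Bi98,BV98} provides analytic maps $\omega_1,\omega_2:\C^+\to\C^+$ with
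\begin{equation}\label{sub}
F_\mu(z)=F_{\mu_1}(\omega_1(z))=F_{\mu_2}(\omega_2(z))=\omega_1(z)+\omega_2(z)-z.
\end{equation}
By \cite{BV98}, the atoms of $\mu$ are the sums $x_1+x_2$ such that $\mu_1(\{x_1\})+\mu_2(\{x_2\})>1$.

Whenever $\mu_1$ and $\mu_2$ appear below, neither is a point mass and $\mu=\mu_1\boxplus\mu_2$. The letters $c,C$ denote positive constants that may change from line to line. Set $F_j=F_{\mu_j}$, and write the Nevanlinna representation as
\[
h_j(w)=F_j(w)-w=r_j+\int_\R\frac{1+xw}{x-w}\,\frac{d\sigma_j(x)}{1+x^2},
\]
where $r_j\in\R$ and $\sigma_j\ne0$. For $\Im w\ge0$, let
\[
u_w(x)=\frac1{w-x},\qquad I_j(w)=\int_\R|u_w|^2\,d\sigma_j\ge\frac{c}{1+|w|^2}.
\]
The representation defines $h_j(w)$ and $F_j(w)$ wherever $I_j(w)<\infty$, and at such points
\begin{equation}\label{diff}
h_j(\tilde w)-h_j(w)=(\tilde w-w)\int_\R u_wu_{\tilde w}\,d\sigma_j,\qquad \Im F_j(w)=(1+I_j(w))\,\Im w.
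\end{equation}
Each set $\{I_j\le N\}$ is closed by Fatou's lemma, and $h_j$ is Lipschitz on it. Since
\begin{equation}\label{CS}
|h_j(w)-h_j(iy)|^2\le|w-iy|^2I_j(w)I_j(iy),\qquad\lim_{y\to+\infty}I_j(iy)=0,
\end{equation}
we also have $h_j(w)=o(w)$ as $w\to\infty$ in this set. It follows that
\begin{gather}
1+|w|^2\le C(1+|F_j(w)|^2)\qquad\text{if }I_j(w)\le2,\label{size}\\
1+I_j(w)\le C(1+|F_j(w)|^2)\,I_j(w)\qquad\text{if }I_j(w)<\infty.\label{lower}
\end{gather}
For real $w$, compare \eqref{diff} with the relation $iy/F_j(w+iy)\to\mu_j(\{w\})$, $y\downarrow0$. We see that $w$ is an atom of $\mu_j$ if and only if $I_j(w)<\infty$ and $F_j(w)=0$, and that its mass is then $1/(1+I_j(w))$.

By a \emph{pair} we mean a point $(w_1,w_2)$ such that $\Im w_j\ge0$, the numbers $I_j=I_j(w_j)$ are finite, and $F_1(w_1)=F_2(w_2)$. The last number is the \emph{value} $F$ of the pair. The numbers $w_1,w_2,F$ are either all real or all in $\C^+$. We set $Z=w_1+w_2-F$, so that
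\begin{equation}\label{ImZ}
\Im Z=\frac{1-I_1I_2}{(1+I_1)(1+I_2)}\,\Im F,
\end{equation}
and call the pair \emph{admissible} if $I_1I_2\le1$. Thus the admissible pairs with value $0$ are the real points for which $\mu_1(\{w_1\})+\mu_2(\{w_2\})\ge1$. Let $\Lambda$ be the set of real numbers that are values of admissible pairs.

Given a second pair $(\tilde w_1,\tilde w_2)$, put $a_j=\int u_{w_j}u_{\tilde w_j}\,d\sigma_j$, so that $|a_j|^2\le I_j\tilde I_j$. The equations $w_1=Z+h_2(w_2)$ and $w_2=Z+h_1(w_1)$ give
\begin{equation}\label{two}
(1-a_1a_2)(\tilde w_j-w_j)=(1+a_{3-j})(\tilde Z-Z),\qquad j=1,2.
\end{equation}
Hence, for $z\in\C^+$, the only pair with $Z=z$ is $(\omega_1(z),\omega_2(z))$.

A measure is \emph{Bernoulli} if its support has exactly two points. This holds for $\mu_j$ precisely when $\sigma_j=v_j\delta_{y_j}$, in which case
\begin{equation}\label{Bern}
F_j(w)=b_j+(w-y_j)-\frac{v_j}{w-y_j},\qquad b_j\in\R.
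\end{equation}
For real $\lambda$, the equation $F_j(w)=\lambda$ then has two real roots. The two corresponding values of $I_j$ have product $1$, and they are equal precisely when $\lambda=b_j$. So, if both $\mu_1$ and $\mu_2$ are Bernoulli, then $\Lambda=\R$, and every real $\lambda\ne b_1$ is the value of a pair with $I_1I_2<1$.

The next two lemmas are variants of known results on the boundary values of $\omega_j$ \cite{Bel08,Bel14}, and the role of the inequality $I_1I_2<1$ off the support is explained in \cite{BBH}. We give direct proofs.

\begin{lem}\label{compact}
A sequence of pairs along which $F$ and $I_1I_2$ are bounded has a subsequence that converges to a pair. Along this subsequence, $F$ and $Z$ converge to their values at the limit pair, and the limit pair satisfies $I_1I_2\le\liminf I_1I_2$.
\end{lem}

\begin{proof}
By \eqref{lower}, both $I_j$ are bounded away from zero, so both are at most some $N$. The set $\{I_j\le N\}$ is closed, and on it $F_j$ is continuous and tends to infinity at infinity. Fatou's lemma gives the last assertion.
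\end{proof}

\begin{lem}\label{limit}
Consider a real admissible pair. Assume that $I_1I_2<1$, or that $\mu_1,\mu_2$ are not both Bernoulli. Then $F_\mu(z)\to F$ as $z\to Z$, $z\in\C^+$.
\end{lem}

\begin{proof}
Let $z_n\to Z$ and $\tilde w_j=\omega_j(z_n)$. It suffices to prove convergence along a subsequence. We have $|a_{3-j}|^2\le C\tilde I_{3-j}\le C/\tilde I_j\le C(1+|\tilde w_j|^2)$. If $1-a_1a_2$ stays away from zero along a subsequence, \eqref{two} yields
\[
|\tilde w_j-w_j|\le C(1+|\tilde w_j|)|z_n-Z|.
\]
Then $\tilde w_j\to w_j$, and $F_\mu(z_n)=\tilde w_1+\tilde w_2-z_n\to F$.

Otherwise $a_1a_2\to1$. Then $I_1I_2=1$, so we may suppose that $\mu_1$ is not Bernoulli. Moreover, $|a_1|^2/(I_1\tilde I_1)\to1$. Thus $c_nu_{\tilde w_1}\to u_{w_1}$ in $L^2(\sigma_1)$ for suitable scalars $c_n$. Along a subsequence the convergence holds almost everywhere, and so $(\tilde w_1-x)/c_n\to w_1-x$ for two different values of $x$. Therefore $c_n\to1$, $\tilde w_1\to w_1$, and $\tilde I_1$ is bounded. By \eqref{diff}, $F_1(\tilde w_1)\to F$.
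\end{proof}

\begin{lem}\label{Lambda}
We have $\Lambda=\R\cap\overline{F_\mu(\C^+)}$. Moreover, $\Lambda=\R$ if and only if $G_\mu(\R\setminus\supp\mu)$ is dense in $\R$.
\end{lem}

\begin{proof}
The first assertion follows from the two lemmas and, when both measures are Bernoulli, from the remark after \eqref{Bern}. It implies that $\Lambda=\R$ if $G_\mu(\R\setminus\supp\mu)$ is dense.

Suppose now that $\Lambda=\R$. Call a real pair \emph{regular} if $w_j\notin\supp\sigma_j$ for $j=1,2$. Off $\supp\sigma_j$, the function $F_j$ is real analytic with derivative $1+I_j$. So the regular pairs form countably many analytic arcs, parametrized by $F$, on which
\[
\frac{dZ}{dF}=\frac{1-I_1I_2}{(1+I_1)(1+I_2)}.
\]
If a regular pair has $I_1I_2<1$ and $F\ne0$, Lemma \ref{limit} shows that $G_\mu$ extends continuously, with real values, to an interval around $Z$. Hence $Z\notin\supp\mu$ and $G_\mu(Z)=1/F$. It remains to show that the values of regular pairs with $I_1I_2<1$ are dense.

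We know this already if both measures are Bernoulli. If they are not, Lemma \ref{limit} prevents $I_1I_2$ from being identically $1$ on an arc, since $Z$ would be constant while $F$ varies. Thus only countably many regular pairs have $I_1I_2=1$. By Baire's theorem, it is enough to prove that $F_j(K)$ is meagre for each of the closed sets $K=\{w\in\supp\sigma_j:I_j(w)\le N\}$.

The set $K$ contains no interval, because $I_j$ has infinite Lebesgue integral over any open interval that meets $\supp\sigma_j$. If $\tilde w\to w$ in $K$, then $u_{\tilde w}\to u_w$ weakly in $L^2(\sigma_j)$, and the difference quotient of $F_j$ tends to $1+I_j(w)>1$. So $K$ is the union of the closed sets
\[
K_n=\{w\in K:|F_j(\tilde w)-F_j(w)|\ge|\tilde w-w|\text{ if }\tilde w\in K,\ |\tilde w-w|<1/n\}.
\]
The part of $K_n$ in a closed interval of length less than $1/n$ is mapped homeomorphically by $F_j$. Its image is compact and totally disconnected, hence nowhere dense.
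\end{proof}

The following theorem contains \cite[Theorem 2.5]{BW}. The continuation and inversion of $\omega_j$ in its proof are taken from that paper.

\begin{thm}\label{gap}
Let $\alpha<\beta$, and let $\mu$ be a probability measure that vanishes on $(\alpha,\beta)$ or on $\R\setminus[\alpha,\beta]$. Assume that
\[
\int_\R\frac{d\mu(x)}{|x-\alpha|}=\int_\R\frac{d\mu(x)}{|x-\beta|}=+\infty.
\]
If $\mu=\mu_1\boxplus\mu_2$ and neither factor is a point mass, then
\begin{equation}\label{exc}
\mu_1=p\delta_{\alpha_1}+(1-p)\delta_{\beta_1},\qquad\mu_2=(1-p)\delta_{\alpha_2}+p\delta_{\beta_2},
\end{equation}
where $0<p<1$, $\alpha_1+\alpha_2=\alpha$, and $\beta_1+\beta_2=\beta$. In this case, neither $\alpha$ nor $\beta$ is an atom of $\mu$.
\end{thm}

\begin{proof}
Let $\Gamma$ be an open arc of the circle $\R\cup\{\infty\}$, with endpoints $\alpha,\beta$, that carries no mass. Along $\Gamma$, the function $G_\mu$ decreases from $+\infty$ to $-\infty$, and has one zero $\gamma$. Since $0\le\Im\omega_j\le\Im F_\mu$, each $\omega_j$ extends by reflection across $\Gamma\setminus\{\gamma\}$, and its Nevanlinna representation shows that it is meromorphic at $\gamma$. Thus $\omega_j:\Gamma\to\R\cup\{\infty\}$ is an orientation-preserving local diffeomorphism.

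By Lemma \ref{compact}, $(\omega_1(x),\omega_2(x))$ is an admissible pair with value $F_\mu(x)$ for $x\in\Gamma\setminus\{\gamma\}$. By monotonicity and the same lemma, these pairs converge at the two ends of $\Gamma$ to admissible pairs $(\alpha_1,\alpha_2)$ and $(\beta_1,\beta_2)$ with value $0$. Hence $\alpha_1+\alpha_2=\alpha$, $\beta_1+\beta_2=\beta$, and
\[
\mu_1(\{\alpha_1\})+\mu_2(\{\alpha_2\})\ge1,\qquad\mu_1(\{\beta_1\})+\mu_2(\{\beta_2\})\ge1.
\]
If $\alpha_j=\beta_j$, then $\omega_j(\Gamma)\supset\R\setminus\{\alpha_j\}$. The local formula $G_{\mu_j}=G_\mu\circ\omega_j^{-1}$ then makes $G_{\mu_j}$ real and analytic on that set, so $\mu_j$ is a point mass. Therefore $\alpha_j\ne\beta_j$ for both $j$, and adding the two inequalities gives \eqref{exc}. The only possible atoms of $\mu$ are now $\alpha_1+\beta_2$ and $\beta_1+\alpha_2$, and these differ from $\alpha$ and $\beta$.
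\end{proof}

Exceptions do occur. For $\mu_1=(\delta_{-a}+\delta_a)/2$ and $\mu_2=(\delta_{-b}+\delta_b)/2$, with $a,b>0$, one has $2F_\mu^{-1}(w)=\sqrt{w^2+4a^2}+\sqrt{w^2+4b^2}$, whence
\begin{equation}\label{BB}
G_\mu(z)=\frac{z}{\sqrt{(z^2-(a-b)^2)(z^2-(a+b)^2)}}.
\end{equation}
The support is $\{|a-b|\le|x|\le a+b\}$, and $\mu$ is an arcsine law when $a=b$.

\section{Semicircular and Free Poisson Factors}

For $\lambda\in\R$ and $t>0$, let $\pi_{\lambda,t}$ be the infinitely divisible measure with
\[
\varphi_{\pi_{\lambda,t}}(w)=\frac t{w-\lambda}.
\]
It is the centered semicircle law of variance $t$ if $\lambda=0$. Otherwise it is the centered free Poisson law with jump $\lambda$ and rate $t/\lambda^2$.

\begin{lem}\label{factor}
The law $\pi_{\lambda,t}$ is a factor of a probability measure $\mu$ if and only if there is an analytic map $\Phi:\C^+\to\C^+$ such that
\[
\Phi(\zeta(z))=F_\mu(z),\qquad\text{where }\zeta(z)=z-\frac t{F_\mu(z)-\lambda},\quad z\in\C^+.
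\]
\end{lem}

\begin{proof}
The function $\zeta$ maps $\C^+$ to itself. Taking $z=iy$, $y\to+\infty$, shows that any such $\Phi$ equals $F_\nu$ for a probability measure $\nu$. Setting $z=F_\mu^{-1}(w)$ and using analytic continuation, we see that $F_\nu\circ\zeta=F_\mu$ is equivalent to $\varphi_\nu(w)=\varphi_\mu(w)-t/(w-\lambda)$.
\end{proof}

By the Nevanlinna--Pick theorem, the condition of the lemma says that the kernel $(F_\mu(z)-\overline{F_\mu(w)})/(\zeta(z)-\overline{\zeta(w)})$ is positive semidefinite. It can therefore be tested on $\mu$ alone.

We will construct $\Phi$ from pairs for which $Z$ lies slightly below the real axis. This requires two estimates, the first of which concerns a single measure.

\begin{lem}\label{one}
Assume that $\mu_j$ is not Bernoulli. There is a constant $C$ such that, for all $w\in\C^+$ and $a\in\C$, with norms taken in $L^2(\sigma_j)$,
\begin{enumerate}
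\item $|a|\,\|u_w\|\,\Im w\le C(1+|w|^2)\|\Im(au_w)\|$;
\item $|\Im(a\overline{F_j(w)})|\le C(1+\|u_w\|)(1+|w|^2)\|\Im(au_w)\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $u=u_w$, $L=1+|w|^2$, $E=\|\Im(au)\|$, $P=\Im(a\bar w)$, and $Q=\Im a$. Then $\Im(au)=(P-Qx)|u|^2$ and
\[
|w-x|^2+|1+xw|^2=L(1+x^2).
\]
Since $\sigma_j$ is not concentrated at one point,
\begin{equation}\label{PQ}
L^2E^2\ge\int_\R\frac{(P-Qx)^2}{(1+x^2)^2}\,d\sigma_j(x)\ge c(P^2+Q^2).
\end{equation}
The product of $a(1+x\bar w)$ and $\bar a(w-x)$ has imaginary part $|a|^2(1+x^2)\Im w$. The two factors have imaginary parts $Q+Px$ and $Qx-P$. Therefore
\[
|a|(1+x^2)\Im w\le|w-x|\,|Q+Px|+|1+xw|\,|P-Qx|,
\]
and so
\[
|a|\,|u|\,\Im w\le\frac{|Q+Px|}{1+x^2}+L\,|\Im(au)|.
\]
Taking norms and using \eqref{PQ}, we obtain (1). For (2), we use the identity
\[
\Im\big(a(1+x\bar w)\bar u\big)=P+2(Q+Px)\Re u-L\,\Im(au),
\]
which is checked by multiplying by $|w-x|^2$. As $F_j(w)=w+r_j-\int(1+xw)u\,(1+x^2)^{-1}d\sigma_j$, the Cauchy--Schwarz inequality gives
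\[
|\Im(a\overline{F_j(w)})|\le C(|P|+|Q|)(1+\|u\|)+CLE.
\]
Another application of \eqref{PQ} finishes the proof.
\end{proof}

Fix $\lambda\in\R$ and $M>0$; constants may now depend on them. For a nonreal pair, write $u_j=u_{w_j}$, $h_j'=h_j'(w_j)=\int u_j^2\,d\sigma_j$, and
\[
g=\frac1{F-\lambda},\qquad A=|g|^2(1+I_1)(1+I_2),\qquad B=g^2(1+h_1')(1+h_2').
\]
Note that $|h_j'|\le I_j$ and $|B|\le A$. If $|g|\le M$, then $|g|^2(1+|F|^2)\le C$, and \eqref{lower} implies
\begin{equation}\label{Abound}
|g|^2(1+I_j)\le CI_j,\qquad A\le C(1+I_1I_2).
\end{equation}
(For the second inequality, apply the first to the smaller of $I_1,I_2$.)

The Cauchy--Schwarz inequality is commonly used to keep $h_1'h_2'$ away from $1$ where the density of $\mu$ is positive; see \cite{BES}. The next estimate is a version that stays uniform where the density vanishes, and at infinity.

\begin{lem}\label{key}
Assume that $\mu_1,\mu_2$ are not both Bernoulli. Then
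\[
A-\Re B\le C\big(I_1I_2-\Re(h_1'h_2')\big)
\]
for all nonreal pairs such that $|g|\le M$ and $1/2\le I_1I_2\le2$.
\end{lem}

\begin{proof}
The functions $F_j-\lambda$ are reciprocal Cauchy transforms with the same measures $\sigma_j$, so we may take $\lambda=0$. Then $g=G_{\mu_j}(w_j)$. By symmetry, suppose that $I_2\le I_1$, so that $I_2\le\sqrt2$ and $I_1\ge1/\sqrt2$. Let $u_1u_2$ denote the function $u_1(x)u_2(y)$ in $L^2(\sigma_1\times\sigma_2)$, and set $D=\|\Im(u_1u_2)\|$. From $|a|^2-\Re a^2=2(\Im a)^2$ we get $I_1I_2-\Re(h_1'h_2')=2D^2$ and
\begin{equation}\label{four}
\tfrac12(A-\Re B)=(\Im g)^2+\|\Im(gu_1)\|^2+\|\Im(gu_2)\|^2+\|\Im(gu_1u_2)\|^2.
\end{equation}
It is enough to prove that
\begin{equation}\label{goal}
|\Im g|\le CD,\qquad\|\Im(gu_1)\|\le CD.
\end{equation}
Indeed, the last norm in \eqref{four} is at most $MD+\sqrt2\,|\Im g|$. To treat $gu_2$, write it as $g^2(u_1u_2)/(gu_1)$. The subadditivity of $|\sin\arg|$ gives
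\[
|u_1|\,|\Im(gu_2)|\le2|\Im g|\,|u_1u_2|+|g|\,|\Im(u_1u_2)|+|u_2|\,|\Im(gu_1)|,
\]
and taking norms bounds $\|\Im(gu_2)\|$ by $CD$.

\emph{Case 1: $\mu_2$ is not Bernoulli.} By \eqref{size}, $|g|^2(1+|w_2|^2)\le C$. Also, $|\Im g|=|g|^2(1+I_2)\Im w_2$ and $\Im(ag)=|g|^2\Im(a\bar F)$. Lemma \ref{one} therefore yields
\[
|a|\,\|u_2\|\,|\Im g|\le C\|\Im(au_2)\|,\qquad|\Im(ag)|\le C\|\Im(au_2)\|.
\]
Put $a=u_1(x)$, square, and integrate against $\sigma_1$. This gives \eqref{goal}.

\emph{Case 2: $\mu_2$ is Bernoulli.} In the notation of \eqref{Bern}, the number $u=1/(w_2-y_2)$ satisfies $I_2=v_2|u|^2$ and $D^2=v_2\|\Im(uu_1)\|^2$. Consider
\[
\chi=u/g=1+b_2u-v_2u^2.
\]
It is bounded because $u$ is, and it is bounded away from zero by \eqref{Abound}. Hence $|\Im u|=|u|^2\Im w_2\le C|g|^2\Im F=C|\Im g|$, and so $|\Im(1/\chi)|\le C|\Im g|$. Since $gu_1=uu_1/\chi$, we obtain
\begin{equation}\label{half}
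\|\Im(gu_1)\|\le CD+C|\Im g|.
\end{equation}
Let $\eta=\Im w_1$ and $J_k=\int|w_1-x|^{-k}d\mu_1(x)$. The quantity $J_2=|\Im g|/\eta=|g|^2(1+I_1)$ is comparable with $I_2(1+I_1)$, so $c\le J_2\le C$. In view of \eqref{half}, it only remains to show that $\eta\le CD$.

Subtract from $J_2$ the real part of $\int(w_1-x)^{-2}d\mu_1(x)=g^2(1+h_1')$. The result is
\[
\eta^2J_4=(\Im g)^2+\|\Im(gu_1)\|^2\le C_1(D^2+\eta^2)
\]
for a constant $C_1$. If $J_4\ge2C_1$, then $\eta\le D$. If $J_4<2C_1$, then
\[
c\le J_2\le\frac4{|w_1|^2}+\big(2C_1\,\mu_1(\{|x|\ge|w_1|/2\})\big)^{1/2},
\]
which forces $|w_1|\le C$. As $\mu_1$ is not Bernoulli, Lemma \ref{one}(1) with $j=1$ and $a=u$ now gives $\eta\le CD$.
\end{proof}

\begin{thm}\label{divide}
Let $\mu=\mu_1\boxplus\mu_2$, where neither factor is a point mass, and let $\lambda\in\R$. Then $\pi_{\lambda,t}$ is a factor of $\mu$ for some $t>0$ if and only if $\lambda\notin\overline{F_\mu(\C^+)}$. In particular, $\mu$ has a semicircular factor if and only if $\mu_1(\{x\})+\mu_2(\{y\})<1$ for all $x,y\in\R$.
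\end{thm}

\begin{proof}
Suppose that a measure $\nu$ of the form \eqref{LK} is a factor of $\mu$. Then $F_\mu=F_\nu\circ\omega$ for a self-map $\omega$ of $\C^+$, and $\omega=F_\mu+\varphi_\nu\circ F_\mu$. Taking imaginary parts gives
\begin{equation}\label{tau}
\int_\R\frac{d\tau(x)}{|F_\mu(z)-x|^2}<1,\qquad z\in\C^+.
\end{equation}
For $\nu=\pi_{\lambda,t}$ this says $|F_\mu-\lambda|^2>t$, which proves necessity.

Conversely, let $\lambda\notin\overline{F_\mu(\C^+)}$, that is, $\lambda\notin\Lambda$. Then $\mu_1,\mu_2$ are not both Bernoulli. By Lemma \ref{compact}, there is $\varepsilon\in(0,1)$ such that $I_1I_2>1+\varepsilon$ for every pair with $|F-\lambda|\le\varepsilon$. Let $C_0$ be a constant valid in \eqref{Abound} and in Lemma \ref{key} for $M=1/\varepsilon$, and put $t_0=\varepsilon/(6C_0)$. For nonreal pairs, define $Z_t=Z-tg$. By \eqref{ImZ},
\[
\Im Z_t=\frac{1-I_1I_2+tA}{(1+I_1)(1+I_2)}\,\Im F.
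\]
Let $Y$ be the set of triples $(w_1,w_2,t)$ in which $(w_1,w_2)$ is a nonreal pair, $0\le t\le t_0$, $|F-\lambda|\ge\varepsilon$, and $\Im Z_t>0$. On $Y$ we have $I_1I_2<1+tA\le1+\varepsilon(1+I_1I_2)/6$. This implies, in turn,
\begin{equation}\label{onY}
I_1I_2<2,\qquad tA\le\varepsilon/2,\qquad|F-\lambda|>\varepsilon.
\end{equation}
We claim that the map $\Pi=(Z_t,t):Y\to\C^+\times[0,t_0]$ is a homeomorphism.

First, $\Pi$ is a local homeomorphism, and its local inverses are analytic for fixed $t$. By the implicit function theorem and the last inequality in \eqref{onY}, we need only check that the Jacobian of
\[
(w_1,w_2)\mapsto\Big(F_1(w_1)-F_2(w_2),\ w_1+w_2-F_1(w_1)-\frac t{F_1(w_1)-\lambda}\Big)
\]
does not vanish on $Y$. This Jacobian is $1-h_1'h_2'+tB$. If it were zero, we would have $I_1I_2\ge|1+tB|\ge1/2$, and Lemma \ref{key} would give
\[
0\le I_1I_2-\Re(h_1'h_2')<t(A-\Re B)\le tC_0\big(I_1I_2-\Re(h_1'h_2')\big).
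\]
This is impossible, since $tC_0<1$.

Second, $\Pi$ is proper. Take a sequence in $Y$ along which $(Z_t,t)$ converges in $\C^+\times[0,t_0]$. We have
\begin{equation}\label{fixed}
w_{3-j}=Z_t+h_j(w_j)+tg,\qquad j=1,2.
\end{equation}
By \eqref{Abound}, $\Im(h_j(w_j)+tg)=(I_j-t|g|^2(1+I_j))\Im w_j\ge0$. So $\Im w_1$ and $\Im w_2$ stay away from zero. If one of $w_1,w_2$ is bounded along a subsequence, then so is the other by \eqref{fixed}, and there is a limit point in $Y$. If both tend to infinity, \eqref{fixed} shows that $h_1(w_1)/w_2\to1$ and $h_2(w_2)/w_1\to1$. Multiplying the inequalities \eqref{CS} for $j=1,2$ and passing to the limit, we get $1\le2I_1(iy)I_2(iy)$ for every $y>0$. This fails for large $y$.

Thus $\Pi$ is a covering map of a connected space. Its fiber over $(z,0)$ is the single point $(\omega_1(z),\omega_2(z),0)$, which belongs to $Y$ by the choice of $\varepsilon$. The claim follows.

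Fix $t\in(0,t_0]$, and let $\Phi(\zeta)$ be the value $F$ at $\Pi^{-1}(\zeta,t)$. Then $\Phi$ is an analytic self-map of $\C^+$. For $z\in\C^+$, the triple $(\omega_1(z),\omega_2(z),t)$ lies in $Y$, and therefore $\Phi(z-t/(F_\mu(z)-\lambda))=F_\mu(z)$. By Lemma \ref{factor}, $\pi_{\lambda,t}$ is a factor of $\mu$. The last assertion follows from the description of the admissible pairs with value $0$.
\end{proof}

Combining these results gives our criterion for decomposability.

\begin{thm}\label{main}
Let $\mu$ be a probability measure on $\R$.
\begin{enumerate}
\item If $G_\mu$ is bounded on $\C^+$, then $\mu$ is freely decomposable if and only if $\pi_{0,t}$ is a factor of $\mu$ for some $t>0$.
\item If $G_\mu(\R\setminus\supp\mu)$ is not dense in $\R$, then $\mu$ is freely decomposable if and only if $\pi_{\lambda,t}$ is a factor of $\mu$ for some $\lambda\in\R$ and $t>0$.
\item If $G_\mu(\R\setminus\supp\mu)$ is dense in $\R$, then every freely infinitely divisible factor of $\mu$ is a point mass.
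\end{enumerate}
\end{thm}

\begin{proof}
A measure $\nu\boxplus\pi_{\lambda,t}=(\nu\boxplus\pi_{\lambda,t/2})\boxplus\pi_{\lambda,t/2}$ is decomposable. The converses in (1) and (2) follow from Theorem \ref{divide} and Lemma \ref{Lambda}. In case (3), the closure of $F_\mu(\C^+)$ contains $\R$. If \eqref{LK} describes a factor, then \eqref{tau} and Fatou's lemma give $\int(s-x)^{-2}d\tau(x)\le1$ for all real $s$. Integrating in $s$ over bounded intervals shows that $\tau=0$.
\end{proof}

\begin{cor}\label{connected}
A probability measure whose support is a nondegenerate interval, bounded or not, is freely decomposable if and only if it is an arcsine law or has a factor $\pi_{\lambda,t}$.
\end{cor}

\begin{proof}
Arcsine laws are decomposable by \eqref{BB}. By Theorem \ref{main}, we need only consider a decomposable $\mu$ for which $G_\mu(\R\setminus\supp\mu)$ is dense. Its support is then a compact interval $[\alpha,\beta]$, and Theorem \ref{gap} applies. If $p\ne1/2$ in \eqref{exc}, one of $(\alpha_1,\beta_2)$ and $(\beta_1,\alpha_2)$ is a regular pair with value $0$ and $I_1I_2<1$. The corresponding point $Z$ is an atom of $\mu$. It is isolated in $\supp\mu$ by the proof of Lemma \ref{Lambda}, a contradiction. So $p=1/2$, and a translate of $\mu$ is given by \eqref{BB}. Its support is connected only when $a=b$.
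\end{proof}

\section{Indecomposable Densities}

Lemma \ref{key} also restricts the local behavior of every free convolution.

\begin{lem}\label{local}
Assume that $\mu_1,\mu_2$ are not both Bernoulli. Given $\lambda\in\R$ and $M>0$, there is a constant $C$ such that the function $g=1/(F_\mu-\lambda)$ satisfies
\[
|g'(z)|\,(\Im g(z))^2\le C,\qquad\Re g'(z)\le C
\]
at all points $z\in\C^+$ where $|g(z)|\le M$.
\end{lem}

\begin{proof}
Consider the pair $(\omega_1(z),\omega_2(z))$, and put $d=1-h_1'h_2'$. Differentiation of \eqref{sub} gives $g'=-B/d$. Since $I_1I_2<1$, the quantity $A$ is bounded by \eqref{Abound}. Moreover,
\[
2(\Im g)^2\le A-\Re B\le C\,\Re d.
\]
Here the first inequality comes from \eqref{four}. The second follows from Lemma \ref{key} if $I_1I_2\ge1/2$, and from $\Re d\ge1/2$ otherwise. This proves the first estimate. We also obtain $|Cd+B|\ge A\ge|B|$. Thus $|C-g'|\ge|g'|$, which means that $\Re g'\le C/2$.
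\end{proof}

If both measures are Bernoulli, then $h_1,h_2$ are M\"obius maps, and $\omega_1=z+h_2(z+h_1(\omega_1))$ is a quadratic equation for $\omega_1$ with polynomial coefficients. In that case $G_\mu$ is a meromorphic function of $(z-\alpha)^{1/2}$ near each real point $\alpha$.

The following regularity statement was known for convolutions with a semicircle law \cite{Bi97}, where the exponent $1/3$ is already optimal. Other special classes are treated in \cite{BWZ,Mor}.

\begin{cor}
Let $\mu_1,\mu_2$ be probability measures on $\R$, neither a point mass. Outside the finite set $\{x+y:\mu_1(\{x\})+\mu_2(\{y\})\ge1\}$, the measure $\mu_1\boxplus\mu_2$ has a density that is locally H\"older continuous with exponent $1/3$.
\end{cor}

\begin{proof}
By Lemma \ref{compact}, $G_\mu$ is bounded in a half-disk around any real point outside this set. If both measures are Bernoulli, the preceding remark gives the exponent $1/2$. Otherwise, Lemma \ref{local} shows that $(\Im G_\mu)^3$ has bounded gradient in the half-disk, and Stieltjes inversion applies.
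\end{proof}

\begin{thm}\label{edge}
Let $\mu$ be a probability measure such that $\mu((\alpha-\varepsilon,\alpha))=0$ for some $\varepsilon>0$, and
\[
\lim_{x\downarrow0}\frac{\mu([\alpha,\alpha+x])}{x^{p+1}}=c\in(0,+\infty)
\]
for some $p\in(-1/2,1/2)$. Then $\mu$ is freely indecomposable. The same holds for right endpoints.
\end{thm}

\begin{proof}
Take $\alpha=0$, and let $z\to0$ along a ray in $\C^+$ on which $(1-|p|)|\arg(-z)|\in(\pi/2,\pi)$. Such a ray exists because $|p|<1/2$. Integration by parts and dominated convergence give
\[
G_\mu'(z)=2\int_0^1\frac{\mu([0,x])}{(z-x)^3}\,dx+O(1)\sim-c_1(-z)^{p-1},\qquad c_1=2c\int_0^\infty\frac{x^{p+1}\,dx}{(1+x)^3}.
\]
The derivative of a meromorphic function of $z^{1/2}$ cannot behave in this way. So $\mu$ is not a convolution of two Bernoulli measures.

If $p>0$, take $\lambda=0$; then $g=G_\mu$ is bounded on the ray. If $p\le0$, take $\lambda=1$. In this case $G_\mu(z)\sim c_1(-z)^p/p$ for $p<0$, and $G_\mu(z)\sim c_1\log|z|$ for $p=0$. Hence $g=G_\mu/(1-G_\mu)\to-1$ and $g'\sim G_\mu'/G_\mu^2$. In all cases $g$ is bounded, and for some $c_2>0$,
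\[
g'(z)\sim-c_2(-z)^{|p|-1}\quad(p\ne0),\qquad g'(z)\sim-\frac{c_2(-z)^{-1}}{\log^2|z|}\quad(p=0).
\]
By the choice of the ray, $\Re g'(z)\to+\infty$. Lemma \ref{local} now excludes all other factorizations. Right endpoints are handled by reflection.
\end{proof}

For example, the uniform and exponential distributions are indecomposable. Hasebe \cite{Has} proved that the gamma distribution with shape parameter in $(0,1/2]\cup[3/2,\infty)$ is freely infinitely divisible. For every other shape parameter, it is indecomposable.

For densities of Jacobi type, Theorems \ref{gap} and \ref{edge} describe the only obstructions.

\begin{thm}\label{Jacobi}
Let $\mu$ be a probability measure on $[0,1]$ with density $\rho(x)=x^p(1-x)^qf(x)$, where $p,q>-1$ and $f$ is positive and analytic on $[0,1]$. Then $\mu$ is freely decomposable if and only if it is the arcsine law, or
\[
\min\{|p|,|q|\}\ge1/2\quad\text{and}\quad\max\{p,q\}\ge1/2.
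\]
\end{thm}

\begin{proof}
If $\mu$ is decomposable, then $|p|,|q|\ge1/2$ by Theorem \ref{edge}. If in addition both exponents are negative, then $G_\mu(\R\setminus[0,1])$ is dense. In that case $\mu$ is the arcsine law, by Theorem \ref{main}(3) and Corollary \ref{connected}.

For the converse, we may assume that $|p|\ge1/2$ and $q\ge1/2$. Let $\varepsilon>0$ be small. Put $a=0$ if $p>1$, and $a=-\varepsilon$ otherwise. Put $b=1$ if $q>1$, and $b=1+\varepsilon$ otherwise. Define
\[
R=\{x+iy:a<x<b,\ -\varepsilon<y<0\},\qquad\Omega=\C^+\cup(0,1)\cup R.
\]
The restriction of $G_\mu$ to $\C^+$ has an analytic continuation $G$ to $\Omega$. On $R$ it equals $G_\mu-2\pi i\rho$, where principal powers are used in $\rho$. At an endpoint with positive exponent, $\rho$ is H\"older continuous and vanishes, so $G$ has a finite real limit there. If $p<0$, then
\[
G(z)=\frac{\pi f(0)e^{-i\pi p}}{\sin\pi p}\,z^p+O(1)\to\infty\qquad(z\to0,\ z\in\Omega).
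\]
The finite real values of $G$ on $\C^+\cup\R$ do not exceed $G_\mu(1)$. Choose $\lambda>0$ with $1/\lambda>G_\mu(1)$. For small $\varepsilon$, the function $g=G/(1-\lambda G)$ is then bounded and analytic on $\Omega$. It extends $1/(F_\mu-\lambda)$, and $\Im g$ has the sign of $\Im G$.

We claim that
\begin{equation}\label{bdry}
\limsup_{z\to z_0}\,(-\Im g(z))\le C|\Im z_0|,\qquad z_0\in\partial\Omega.
\end{equation}
The limits of $g$ at $0$ and $1$ are real, as are its limits from above at the other real boundary points. If $z$ approaches $z_0\in[a,0)$ from below, then $1/2\le|p|\le1$, and
\[
\Im G(z)\to-2\pi|z_0|^p\cos(\pi p)(1-z_0)^qf(z_0)\ge0.
\]
The interval $(1,b]$ is treated in the same way, so \eqref{bdry} holds for real $z_0$. On the vertical sides of $R$, it follows because $g'$ is bounded there. (For $a=0$, use $\int x^{-2}d\mu<\infty$, and similarly for $b=1$.) On the bottom side it follows because $g$ is bounded.

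Let $\zeta\in\C^+$. By \eqref{bdry}, the solutions of $z-tg(z)=\zeta$, for $0\le t\le1/C$, stay in a compact subset of $\Omega$. By Rouch\'e's theorem, their number, counted with multiplicity, is independent of $t$, and so equals one. For $t=1/C$, the solution $z(\zeta)$ is thus analytic in $\zeta$. We have $\Im g(z(\zeta))<0$: this is clear if $z(\zeta)\in\C^+$, and it follows from the equation otherwise. The function $\Phi(\zeta)=\lambda+1/g(z(\zeta))$ satisfies the condition of Lemma \ref{factor}, so $\pi_{\lambda,t}$ is a factor of $\mu$.
\end{proof}

In particular, consider the beta distribution with density proportional to $x^{a-1}(1-x)^{b-1}$. It is decomposable precisely when $a=b=1/2$, or when $a,b\notin(1/2,3/2)$ and $\max\{a,b\}\ge3/2$.

\section{Measures without Infinitely Divisible Factors}

We turn to the measures in Theorem \ref{main}(3). Put $\ell_\lambda=\{\lambda+iy:y>0\}$. Let $S_\mu$ be the set of real $\lambda$ such that $F_\mu^{-1}$ cannot be continued analytically, with values in $\C^+$, down the whole of $\ell_\lambda$. This set depends only on $\mu$. For a factorization $\mu=\mu_1\boxplus\mu_2$, define
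\[
V_j=\R\setminus F_j(\{w\in\R:I_j(w)\le1\}),\qquad j=1,2.
\]
These sets are open by \eqref{size}.

\begin{lem}\label{vertical}
If $\mu_j$ is not Bernoulli and $\lambda\in\R\setminus V_j$, then $F_j$ maps $\{w\in\C^+:I_j(w)<1\}$ injectively onto an open set containing $\ell_\lambda$. Hence $\varphi_{\mu_j}$ continues down $\ell_\lambda$, and $-y/2<\Im\varphi_{\mu_j}(\lambda+iy)\le0$.
\end{lem}

\begin{proof}
Injectivity follows from \eqref{diff}. Choose a real $w_0$ with $F_j(w_0)=\lambda$ and $I_j(w_0)\le1$. After replacing $F_j(w)$ by $F_j(w+w_0)-\lambda$, we have $\lambda=0$ and $\mu_j=p\delta_0+(1-p)\nu$, where $1/2\le p<1$ and $\nu$ is not a point mass.

Fix $y>0$. The substitution $\xi=iy/w-1$ maps $\{\Im w\ge y/2\}\cup\{\infty\}$ onto the closed unit disk. The function $k(\xi)=iyG_\nu(w)-1$ is continuous there, and $k(-1)=-1$. By the strict convexity of the disk, $|k(\xi)|<1$ for $\xi\ne-1$. Brouwer's theorem gives a solution of $\xi=-(1-p)k(\xi)/p$. It is not $-1$, so $|\xi|<1$. The corresponding $w$ satisfies $F_j(w)=iy$ and $\Im w>y/2$, that is, $I_j(w)<1$.
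\end{proof}

\begin{thm}
Let $\mu=\mu_1\boxplus\mu_2$, where neither factor is a point mass, and assume that $G_\mu(\R\setminus\supp\mu)$ is dense in $\R$.
\begin{enumerate}
\item If $\mu_1$ is Bernoulli and $\mu_2$ is not, then the number $b_1+2i\sqrt{v_1}$, which determines $\mu_1$ up to translation, is a critical value of $F_\mu$.
\item If neither factor is Bernoulli, then $S_\mu\cap V_1$ and $S_\mu\cap V_2$ partition $S_\mu$ into two nonempty relatively open sets. This partition determines $\mu_1$ and $\mu_2$ up to translation.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{Lambda}, $\Lambda=\R$. Hence $V_1\cap V_2=\varnothing$.

(1) Both real solutions of $F_1(w)=b_1$ have $I_1=1$, so $b_1\notin V_2$. At $w_1=y_1+i\sqrt{v_1}$ we have $F_1'=0$, $I_1=1$, and $F_1=b_1+2i\sqrt{v_1}$. Lemma \ref{vertical} provides a pair $(w_1,w_2)$ with $I_2<1$. Then $Z\in\C^+$ and $\omega_1(Z)=w_1$, so $F_\mu'(Z)=0$.

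(2) Lemma \ref{vertical} and the formula $F_\mu^{-1}(w)=w+\varphi_{\mu_1}(w)+\varphi_{\mu_2}(w)$ show that $S_\mu\subset V_1\cup V_2$. If $\lambda\notin S_\mu$, then $\varphi_\mu$ continues down $\ell_\lambda$ with $|\Im\varphi_\mu(w)|\le\Im w$, because $\Im F_\mu(z)\ge\Im z$. The lemma applies to at least one factor. So both $\varphi_{\mu_j}$ continue down $\ell_\lambda$, with $|\Im\varphi_{\mu_j}(w)|\le2\Im w$.

Let $\mu=\nu_1\boxplus\nu_2$ be another factorization of this kind with the same partition, and put
\[
\psi=\varphi_{\mu_1}-\varphi_{\nu_1}=\varphi_{\nu_2}-\varphi_{\mu_2}.
\]
This function continues down every $\ell_\lambda$: use the second expression if $\lambda\in S_\mu\cap V_1$, and the first otherwise. The continuations exist in vertical half-strips, which have connected intersections. They therefore define an analytic function on $\C^+$ with $|\Im\psi(w)|\le4\Im w$. By reflection and Liouville's theorem, $\psi$ is a real affine function. It is constant because $\psi(iy)=o(y)$. Thus $\nu_j$ is a translate of $\mu_j$.

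Finally, if $S_\mu\cap V_j$ were empty, the same argument with $\psi=\varphi_{\mu_j}$ would make $\mu_j$ a point mass.
\end{proof}

Thus, if $S_\mu$ has $n\ge1$ components, there are at most $2^{n-1}-1$ factorizations of the second kind, up to order and translation. There are none if $S_\mu$ is connected.

\end{document}
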